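\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Stationary Mean Field Games on networks:\\ existence for supercritical couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ergodic Mean Field Games system on a finite network. The Hamiltonians behave like $a_j(x)|p|^\g$ for large $p$, with $\g>1$, and need not be convex. For the aggregating coupling $V(m)=-\kappa m^\alpha$ we prove that a classical solution exists for every $\kappa>0$ and every positive $\alpha\ne\g'$. If $\alpha>\g'$ and the network is not a cycle, there are infinitely many solutions. If $\alpha=\g'$, there may be none. The results extend to couplings that are monotone near infinity. The proof counts the peaks of the density by topological degree.
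\end{abstract}

\begin{description}
\item[MSC 2020:] 35R02, 35Q89, 34B45, 47H11.
\item[Keywords:] mean field games, networks, aggregation, topological degree.
\end{description}

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{hmc,ll}, model equilibria among very many small players. In the ergodic case, a Hamilton-Jacobi-Bellman (HJB) equation for the value function $u$ and the average cost $\rho$ is coupled with a Fokker-Planck (FP) equation for the density $m$. On a network $\G$, with the notation recalled below, the system is
\begin{equation}\label{MFG}
\left\{\begin{aligned}
&-\nu_j u''+H_j(x,u')+\rho=V(m)&&\text{on }e_j,\\
&\nu_j m''+\big(m\,\pd_pH_j(x,u')\big)'=0&&\text{on }e_j,\\
&\textstyle\sum_{j\in Inc_i}\sigma_{ij}\nu_j u_j'(v_i)=0&&i\in I,\\
&\textstyle\sum_{j\in Inc_i}\sigma_{ij}\big[\nu_jm_j'+m_j\,\pd_pH_j(\cdot,u_j')\big](v_i)=0&&i\in I,\\
&\textstyle u,m\in C^2(\G),\quad \int_\G u=0,\quad\int_\G m=1,\quad m\ge0 .
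\end{aligned}\right.
\end{equation}

This system is due to Camilli and Marchi \cite{cm}. They state existence for convex Hamiltonians of quadratic growth and every $V\in C^1([0,\infty))$, and uniqueness for increasing $V$. Their fixed point argument needs a bound on $m$, which is available when $V$ is bounded. Theorem \ref{thm:no} below shows that some restriction on $V$ is necessary. Achdou, Dao, Ley and Tchou \cite{adlt} proved existence for couplings bounded from below and Hamiltonians of at most quadratic growth, with more general transition conditions. Sticky vertices are treated in \cite{bc}.

Less is known when the players seek aggregation, so that $V(m)\to-\infty$. Let $H$ grow like $|p|^\g$ and set $\g'=\g/(\g-1)$. On the one-dimensional torus, Cirant's theorem \cite{c} gives a solution for $V=-\kappa m^\alpha$ if $\alpha<\g'$, or if $\alpha\ge\g'$ and $\kappa$ is small. See \cite{ccv,ckwz,ktz} for variational results in the critical and supercritical ranges on Euclidean domains. Purely quadratic Hamiltonians lead to positive solutions of a nonlinear Schr\"odinger equation with prescribed mass. On compact graphs, in the supercritical range, nonconstant solutions of small mass were found in \cite{cjs}. Galant and Weth \cite{gw} obtained infinitely many solutions of any mass, but these change sign. Positive peaked solutions on graphs are constructed in \cite{cdps,kp}.

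The aim of this paper is to show that supercritical couplings require no smallness condition, on any network. In the class we consider, existence can fail only when $-V(m)$ is comparable to $m^{\g'}$, and in that case it does sometimes fail.

Above the critical growth, a priori bounds are in general false. We replace them by a functional which is locally constant on large solutions, an idea used by Capietto, Mawhin and Zanolin \cite{cmz} for superlinear periodic problems. The number of peaks of $m$ is not such a functional, because peaks can merge or split at a vertex. A suitably weighted number is. We compute the degree attached to each of its values and collect the answers in a generating function, as Chen and Lin \cite{cl} did for Liouville equations.

In Section \ref{sec2} we rewrite \eqref{MFG} as an equation in finitely many unknowns. Section \ref{sec3} contains the main results and the existence proof. The Appendix contains the estimates along one edge and the example of nonexistence.

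\medskip
\noindent{\bf Networks.} The network $\G$ is connected and has finitely many vertices $\{v_i\}_{i\in I}$ and edges $\{e_j\}_{j\in J}$. Each edge joins two distinct vertices and is identified with an interval $[0,l_j]$. The set $Inc_i$ indexes the edges incident to $v_i$. We put $\sigma_{ij}=1$ if $v_i$ is the endpoint $0$ of $e_j$, and $\sigma_{ij}=-1$ if it is the endpoint $l_j$. Vertices of degree one are allowed; there the transition conditions become Neumann conditions. We call $\G$ a \emph{cycle} if all its vertices have degree two. The restriction of $f$ to $e_j$ is $f_j$, and we often omit the index. The space $C^2(\G)$ consists of the continuous functions on $\G$ with $f_j\in C^2([0,l_j])$ for all $j$.

\section{A first order formulation of the MFG system}\label{sec2}

Set $p=u'$, $\la=-\rho$, $g=-V$ and $G(m)=\frac1m\int_0^mg$. As is usual in dimension one (see \cite{gnp}), we integrate the FP equation once. On $e_j$ this gives
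\begin{equation}\label{ode}
\nu p'=H(x,p)+g(m)-\la,\qquad \nu m'=q-m\,\pd_pH(x,p),
\end{equation}
with a constant flux $q=q_j$. Along solutions,
\begin{equation}\label{energy}
E:=m\big(H(x,p)+G(m)-\la\big)-qp\qquad\text{satisfies}\qquad E'=m\,\pd_xH(x,p).
\end{equation}
We write
\[
K_i=\sum_{j\in Inc_i}\sigma_{ij}\nu_jp_j(v_i),\qquad P_j=\int_{e_j}p,\qquad M=\int_\G m,
\]
and $\cC=\{q\in\R^J:\sum_{j\in Inc_i}\sigma_{ij}q_j=0\text{ for all }i\}$. The function $p$ has a continuous primitive on $\G$ if and only if $P\in\cC^\perp$.

\begin{Definition}
An \emph{admissible state} is a solution $(\la,p,m,q)$ of \eqref{ode} on all the edges such that $m$ is positive and continuous on $\G$ and
\[
q\in\cC,\qquad q\cdot P\le0,\qquad K_i\ge0\ \ (i\in I),\qquad M\le1 .
\]
It is an \emph{equilibrium} if, in addition, $P\in\cC^\perp$ and all $K_i$ vanish.
\end{Definition}

An equilibrium with $M=1$ gives a solution of \eqref{MFG}. The other admissible states will appear along homotopies.

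Given $\la$ and $\xi=(t,b,q)\in(0,\infty)^I\times\R^J\times\R^J$, solve \eqref{ode} on each edge with $p_j(0)=b_j$ and $m_j(0)=t_{j^-}$. Here $j^-$ and $j^+$ index the initial and final vertices of $e_j$. On the open set where these solutions exist on $[0,l_j]$ with $m>0$, define
\begin{equation}\label{Phi}
\Phi_\la(\xi)=\Big((K_i)_i,\ \big(m_j(l_j)-t_{j^+}\big)_j,\ (\mathrm{Id}-\Pi)q+\Pi P\Big),
\end{equation}
where $\Pi$ is the orthogonal projection onto $\cC$. The equilibria are the zeros of $\Phi$ with $M\le1$.

We call a set $\cX$ of zeros of a map $\Psi$ \emph{isolated} if it is compact and relatively open in the zero set. Then $\deg(\Psi,\cX)$ denotes the Brouwer degree on a small neighborhood of $\cX$. If $\cX$ is an isolated set of zeros of a homotopy $(s,\xi)\mapsto\Psi^s(\xi)$, all its slices have the same degree.

\section{Main results}\label{sec3}

We assume that
\begin{equation}\label{A1}
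\nu_j>0,\quad H_j\in C^2([0,l_j]\times\R),\quad V\in C^1([0,\infty))\text{ is monotone for large }m .
\end{equation}
We also assume that there are $\g>1$ and positive functions $a_j\in C^1([0,l_j])$ such that, uniformly in $x$ as $|p|\to\infty$,
\begin{equation}\label{A2}
\pd_pH_j=\big(\g a_j(x)+o(1)\big)|p|^{\g-2}p,\qquad \pd_xH_j=\big(a_j'(x)+o(1)\big)|p|^\g .
\end{equation}
In particular $H_j=(a_j+o(1))|p|^\g$. Finally, with $V^-=\max(-V,0)$, we require that
\begin{equation}\label{A3}
a_j(0)=a_j(l_j)\text{ for all }j,\quad\text{or}\quad \log(1+V^-(m))=o(m)\text{ as }m\to\infty .
\end{equation}
The \emph{weight} of $e_j$ at $v_i$ is $w_{ij}=\nu_j\,a_j(v_i)^{-1/\g}$.

\begin{Theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A3}.
\begin{itemize}
\item[(i)] System \eqref{MFG} has a solution with $m>0$, except possibly when
\begin{equation}\label{crit}
0<\liminf_{m\to\infty}\frac{-V(m)}{m^{\g'}}\le\limsup_{m\to\infty}\frac{-V(m)}{m^{\g'}}<\infty .
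\end{equation}
\item[(ii)] Suppose that
\begin{equation}\label{super}
\limsup_{m\to\infty}\frac{-V(m)}{m^{\g'}}=+\infty ,
\end{equation}
and that $\G$ is not a cycle with all the weights equal. Then \eqref{MFG} has a sequence of solutions along which $\rho\to-\infty$ and $\max m\to\infty$.
\end{itemize}
\end{Theorem}

The exception \eqref{crit} cannot be removed, for any $\g$. Let $H_*(p)=(1+p^2)^{\g/2}-1$.

\begin{Theorem}\label{thm:no}
Let $\G$ be a segment made of two edges of length one. If $\g=2$, the two edges may instead form a cycle. Let
\[
\nu_1=1,\quad H_1=H_*,\qquad \nu_2=L,\quad H_2=L(H_*-1),\qquad V(m)=-\kappa m^{\g'} .
\]
There is $\kappa_0$ such that \eqref{MFG} has no solution if $\kappa\ge\kappa_0$ and $L\ge L_0(\kappa)$.
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:main}(i) covers $V=-\kappa m^\alpha$ for all $\kappa>0$ and $0<\alpha\neq\g'$, provided $V$ is $C^1$ at the origin. (For $\alpha<1$, see Remark \ref{rem:ext}.) Its main content is the case \eqref{super}; the other cases rest on a priori bounds in the spirit of \cite{adlt,c}. Condition \eqref{A2} allows nonconvex and superquadratic Hamiltonians. Unlike the two-sided bound in \cite{cm}, however, it prescribes their leading term. For $\g=2$, the cycle in Theorem \ref{thm:no} satisfies all the hypotheses of the existence statement in \cite[Theorem 3.1]{cm}.
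\end{Remark}

Adding constants to $H$ and $V$ only shifts $\rho$. We therefore assume $H\ge0$, and also $g\ge0$ except in Case 2 of Section \ref{sec:proof}. We set
\[
R=\max(\la,1)^{1/\g},\qquad k=R^{\g-1},
\]
so that $kR=\la$ when $\la\ge1$. Let $\tilde a_j$ be the affine function with the same end values as $a_j$. We shall deform $H$ linearly into $H_*$, and also along
\[
H^s_j=(1-s)H_j+s\,\tilde a_j(x)H_*(p),\qquad 0\le s\le1 .
\]
Condition \eqref{A2} holds uniformly along both deformations, and the second one preserves the weights. The constants $c,C>0$ are independent of $\la$, of the state and of the deformation parameter.

\subsection{On the Hamilton-Jacobi-Bellman equation}

\begin{Lemma}\label{lem:hjb}
There is $A$, independent of $g$, such that $H\ge2R^\g$ for $|p|\ge AR$ and every admissible state satisfies $|p|\le AR$. Every equilibrium satisfies
\begin{equation}\label{lambda}
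0\le\la\le\max H(\cdot,0)+\max_\G g(m).
\end{equation}
\end{Lemma}

\begin{proof}
For large $A_0$ we have $H\ge2R^\g+c|p|^\g$, and so $\nu p'\ge c|p|^\g$, wherever $|p|\ge A_0R$. If $A_0$ is large enough, a solution with $\sigma_{ij}p_j(v_i)>A_0R$ blows up before reaching the other end of $e_j$. Hence $\sigma_{ij}p_j(v_i)\le A_0R$ for all $i,j$. Since $K_i\ge0$, we get $|p_j(v_i)|\le CR$. At an interior extremum of $p$ we have $p'=0$, hence $|p|\le A_0R$.

For an equilibrium, integrating the first equation of \eqref{ode} gives
\begin{equation}\label{mean}
\la|\G|=\int_\G\big(H(x,p)+g(m)\big),
\end{equation}
so $\la\ge0$. At a minimum point of $u$ we have $p=0$ and $p'\ge0$. This also holds at a vertex, because there the nonnegative numbers $\sigma_{ij}\nu_jp_j(v_i)$ add up to zero. The upper bound follows.
\end{proof}

\subsection{On the Fokker-Planck equation}

\begin{Lemma}\label{lem:fp}
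Every admissible state satisfies
\begin{equation}\label{fp}
|q|+\max m\le C\int_\G m\,(1+|\pd_pH|)\le C_1kM,
\end{equation}
with $C,C_1$ independent of $g$. The admissible states with $\la$ in a compact set and $M\ge\mu>0$ form a compact set, also when $H$ and $g$ vary along linear deformations.
\end{Lemma}

\begin{proof}
Take $\varphi\in C^1_c(0,l_j)$ with integral one. Then $q_j=\int m(\varphi\,\pd_pH-\nu\varphi')$. This bounds $q$, and then $\int|m'|$. Since $\min_{e_j}m\le M/l_j$, we obtain \eqref{fp}.

By \eqref{ode} and the Ascoli theorem, it remains to check that a limit density $m\ge0$ is positive. At an interior zero we have $m'=0$, so $q_j=0$ and $m\equiv0$ on $e_j$. If $m(v_i)=0$, then $\sigma_{ij}q_j\ge0$ for all $j\in Inc_i$. These numbers add up to zero, so they vanish, and $m\equiv0$ on the incident edges. By connectedness $m\equiv0$, which contradicts $M\ge\mu$.
\end{proof}

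\begin{Proposition}\label{prop:total}
Suppose that \eqref{MFG} has no solution, and let $\la_*>\max H(\cdot,0)+\max_{[0,1]}g$. Then the equilibria with $\la=\la_*$ form an isolated set of zeros of $\Phi_{\la_*}$, of degree $\pm1$.
\end{Proposition}

\begin{proof}
By \eqref{fp} there is $\mu\in(0,1)$ such that equilibria with $M\le\mu$ and $\la\le\la_*+1$ have $m\le1$. By \eqref{lambda} they then have $\la<\la_*$. In the unknowns $(\la,\xi)$, consider
\[
\big(\Phi_\la(\xi),\ (1-s)(M-\mu)+s(\la-\la_*)\big).
\]
By the choice of $\mu$, its zeros with $M\le1$ and $\la\le\la_*+1$ satisfy $0\le\la\le\la_*$ and $M\ge\mu$. By hypothesis they satisfy $M<1$. So they form an isolated set, and it suffices to compute the degree at $s=0$.

Keep the equation $M=\mu$ and deform $(H,g)$ linearly into $(H_*,0)$. The zeros with $\la\le\la_*+1$ still have $0\le\la<\la_*$, so the degree is unchanged. At the end, \eqref{lambda} and \eqref{mean} give $\la=0$ and $p=0$. Then $\nu m'=q$, and the continuity of $m$ gives $(l_jq_j/\nu_j)_j\in\cC^\perp$. Hence $q=0$ and $m=\mu/|\G|$.

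This zero is nondegenerate. An element of the kernel of the linearization satisfies $\nu\dot p'=-\dot\la$, and summing the Kirchhoff conditions gives $\dot\la=0$. So $\dot p$ is constant on each edge, with $(\nu_j\dot p_j)_j\in\cC$ and $(l_j\dot p_j)_j\in\cC^\perp$. Hence $\dot p=0$. As before $\dot q=0$ and $\dot m$ is constant, and $\int\dot m=0$ gives $\dot m=0$.
\end{proof}

\subsection{On the peaks of the density}\label{sec:peaks}

In this subsection we assume \eqref{super}. Then $g$ is eventually nondecreasing and $G\to\infty$. All the estimates hold for each $H^s$. For large $\la$ let
\[
h=h(\la)=\min\{m: G(m)=2\la/3\}.
\]
Note that $h\to\infty$ as $\la\to\infty$.

For an admissible state with $\la\ge1$ we have $|E'|\le C\la m$. Evaluating $E$ at a point of $e_j$ where $m\le M/l_j$, and using \eqref{fp}, we find
\begin{equation}\label{Ebound}
|E|\le C\la M .
\end{equation}
An \emph{arc} is a solution of \eqref{ode} on a compact subinterval of an edge, with $m>0$ and
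\begin{equation}\label{arc}
|p|\le AR,\qquad |q|\le Bk,\qquad |H(x,p)+G(m)-\la|\le B\la/m .
\end{equation}
By \eqref{energy} and \eqref{Ebound} we can fix $B$ so that the following are arcs:
\begin{itemize}
\item the restrictions of admissible states with $\la\ge1$;
\item the solutions with $q=0$, $|p|\le AR$, $\int m\le1$ and $|E|\le\la$ at one point.
\end{itemize}
For $S\subset Inc_i$ put
\[
w_i(S)=\sum_{j\in S}w_{ij},\qquad T_i=w_i(Inc_i),\qquad \Delta_i(S)=T_i-2w_i(S),
\]
and let $\delta$ be the least nonzero value of $|\Delta_i(S)|$.

We now fix a large level $\theta$, and then take $\la\ge\la_0$ with $\la_0$ large in terms of $\theta$. In particular $h\ge2\theta$. Once $\theta$ is fixed, constants may depend on it.

\begin{Lemma}\label{lem:band}
\begin{itemize}
\item[(a)] On an arc, $|m'|\le Ckm$ where $m\ge\theta/2$. Where $\theta/2\le m\le h$, we have $|p|\ge cR$ and $|m'|\ge ckm$, and $m'$ has the sign of $-p$.
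\item[(b)] Let arcs on all the edges incident to $v_i$ have a common value $m(v_i)=t_i$, with $|t_i-\theta|\le\theta/2$. Let $S_i=\{j:\sigma_{ij}m_j'(v_i)>0\}$. Then $|K_i/R-\Delta_i(S_i)|\le\delta/4$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The first bound follows from \eqref{ode}. If $\theta\ge24B$ and $\theta/2\le m\le h$, then \eqref{arc} gives $H\ge\la/4$. So $|p|\ge cR$ and $\mathrm{sign}(p)\,\pd_pH\ge ck$, with $c$ independent of $\theta$. For large $\theta$ we have $|q|\le\frac12m|\pd_pH|$, and (a) follows.

(b) At $v_i$ we have $|H/\la-1|\le2B/\theta+o(1)$ as $\la\to\infty$. Hence $\nu_j|p_j(v_i)|/R$ is as close to $w_{ij}$ as we wish. By (a), $\sigma_{ij}p_j(v_i)<0$ exactly when $j\in S_i$.
\end{proof}

Call $e_j$ \emph{tilted} if $a_j(0)\ne a_j(l_j)$. We orient such an edge so that $a_j(0)<a_j(l_j)$. We then fix $x_j$ and $\ell>0$ with $a_j'>0$ on $[x_j-\ell,x_j+\ell]\subset(0,l_j)$. This property persists along $H^s$. The next two lemmas are proved in the Appendix.

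\begin{Lemma}\label{lem:barrier}
Let $e_j$ be tilted. Every admissible state with $\la\ge\la_0$ has $m_j(x_j)<\theta$. Suppose moreover that the Hamiltonian is $H^1$, that $q=0$, and that $m_j(x)\ge\theta$ for some $x>x_j$. Then $m_j$ has no critical point in $[x,l_j]$ with value below $\theta$.
\end{Lemma}

\begin{Lemma}\label{lem:mass}
There is a sequence $\cG$ of values $\la\to\infty$ along which $h/k\to0$ and $g\ge4\la/3$ on $[h,\infty)$. For large $\la\in\cG$, an arc with $\min m\le h$, on which $m=\theta$ at fewer than $n$ points, satisfies
\[
\int m\le C\,(nh+|q|)/k .
\]
For admissible states with a bounded number of such points, $M\to0$ uniformly as $\la\to\infty$ in $\cG$.
\end{Lemma}

A \emph{crossing} on $e_j$ is a boundary point of $\{m_j>\theta\}$ relative to $[0,l_j]$. If $e_j$ is not tilted, we give each of its crossings the common weight of its two ends. If $e_j$ is tilted, a crossing receives the weight of the end lying on the same side of $x_j$. The \emph{count} $N$ of an admissible state with $\la\ge\la_0$ is the total weight of its crossings. It lies in the discrete set $\Lambda$ of finite sums of weights.

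Since $\min_{e_j}m\le1/l_j<\theta-1$, we have $N>0$ if and only if $\max m>\theta$. In that case $M\ge\theta/(C_1k)$, so the compactness statement of Lemma \ref{lem:fp} applies.

\begin{Lemma}\label{lem:count}
The count is locally constant, as a function of $(s,\la,\xi)$, on the admissible states with $\la\ge\la_0$ that satisfy $K_i\le\delta R/2$ whenever $t_i=\theta$.
\end{Lemma}

\begin{proof}
Nearby states have densities that are close in $C^1$ on each edge. Interior crossings are transversal and differ from $x_j$, so they persist with the same weight.

Let $t_i=\theta$. Near $v_i$, a nearby state has one crossing on each edge of $S_i$ if its value at $v_i$ is at most $\theta$. Otherwise it has one on each edge of $Inc_i\setminus S_i$. Lemma \ref{lem:band}(b) gives $|\Delta_i(S_i)|<\delta$, hence $\Delta_i(S_i)=0$. So the two sets of edges have the same total weight.
\end{proof}

Let $W_j$ be twice the larger of the two weights of $e_j$, that is, twice its weight at the endpoint $0$. Define integers $d_N$ by the formal expansion
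\begin{equation}\label{Z}
\frac{\prod_{i}F_i(z)}{\prod_j(1-z^{W_j})}=1+\sum_{0<N\in\Lambda}d_Nz^N,
\end{equation}
where
\[
F_i(z)=\sum_{S\subset Inc_i,\ \Delta_i(S)>0}(-1)^{|S|}\big(z^{2w_i(S)}-z^{T_i}\big).
\]

\begin{Proposition}\label{prop:deg}
Let $0<N\in\Lambda$. For all large $\la\in\cG$, the equilibria with count $N$ form an isolated set of zeros of $\Phi_\la$, of degree $(-1)^{|J|}d_N$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:mass}, admissible states with count $N$ have $M=o(1)$. So the constraint $M\le1$ is never active below.

\emph{Step 1: removing the fluxes.} Use the Hamiltonian $H^s$, and replace the first and third components of \eqref{Phi} by
\[
K_i/R-s\big(\delta/2+|t_i-\theta|\big),\qquad (\mathrm{Id}-\Pi)q+\Pi\big((1-s)P+sq\big).
\]
At a zero we have $K_i\ge0$, $q\in\cC$ and $(1-s)\,q\cdot P=-s|q|^2$. Thus the zeros with $M\le1$ are admissible. By Lemmas \ref{lem:fp} and \ref{lem:count}, those with count $N$ form an isolated set. We may therefore take $s=1$, where the third component is $q$.

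\emph{Step 2: fixing the values at the vertices.} At $s=1$, Lemma \ref{lem:hjb} bounds $|t_i-\theta|$ by a constant independent of $\theta$, hence by $\theta/2$. Since $K_i/R\ge\delta/2$, Lemma \ref{lem:band}(b) gives in turn
\[
\Delta_i(S_i)\ge\delta,\qquad K_i/R\ge3\delta/4,\qquad |t_i-\theta|\ge\delta/4 .
\]
So the zeros split into isolated sets, labelled by the signs $\tau_i$ of $t_i-\theta$ and by the sets $S_i$, with $\Delta_i(S_i)>0$.

Fix any such label and replace the first component by
\[
(1-s)(K_i/R-\delta/2)+s-\tau_i(t_i-\theta),\qquad 0\le s\le1 .
\]
Consider the zeros with $M\le1$, $K_i/R\ge\delta/2$, count $N$ and the given sets $S_i$. They are admissible. As above, they satisfy $K_i/R\ge3\delta/4$ and $\min(1,\delta/4)\le\tau_i(t_i-\theta)\le\theta/2$. Hence they form an isolated set, and we may again take $s=1$.

Now $t_i=\theta+\tau_i$ and $q=0$. The degree is $\prod_i(-\tau_i)$ times that of the map $b\mapsto(f_j(b_j))_j$, where $f_j(b_j)=m_j(l_j)-t_{j^+}$. The edges are now decoupled.

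\emph{Step 3: one edge.} Fix $e_j=[0,l]$, with end values $t=t_{j^-}$ and $\bar t=t_{j^+}$. Put $\epsilon_\pm=-1$ if $j\in S_{j^\pm}$, and $\epsilon_\pm=1$ otherwise. The label prescribes that $b=p(0)$ has sign $\epsilon_-$ and that $m'(l)$ has sign $\epsilon_+$.

By \eqref{Ebound}, only the values of $b$ with $E_0:=E(0)\in[-\la,\la]$ matter. They are given by
\[
\tilde a(0)H_*(b)=\la-G(t)+E_0/t ,
\]
and $E_0\mapsto b$ is a homeomorphism with orientation $\epsilon_-$. The function $\tilde a$ is positive on a slightly longer interval $[0,l']$. We solve \eqref{ode} there, and may assume that our constants cover this interval.

Along an arc, the critical points of $m$ are now the zeros of $p$. By Lemma \ref{lem:band}(a), they occur only where $m<\theta/2$ or $m>h$. At these points $\nu p'=g(m)-\la$. So the former are nondegenerate minima and the latter are nondegenerate maxima.

Fix $r\ge1$. Let $\zeta(E_0)$ be the first point (if $\epsilon_+=1$) or the second point (if $\epsilon_+=-1$) after the $r$-th minimum at which $m=\bar t$. Set $\zeta(E_0)=l'$ if there is no such point in $[0,l']$.

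Follow the solution until $x=\zeta(E_0)$, or $|p|=AR$, or $\int_0^xm=1$. This piece is an arc with at most $r$ minima. By Lemma \ref{lem:mass} its mass is $o(1)$. So the last alternative does not occur, and $E=E_0+o(\la)$ on the piece. Since $p'>0$ where $|p|\ge AR$, the value $-AR$ is never reached. If $p$ reaches $AR$, then $m\le B$ by \eqref{arc}; afterwards $p$ increases and $m$ decreases, so $m$ never returns to $\bar t$. Thus, whenever the required point exists, the solution is an arc of mass $o(1)$ up to that point.

It follows that $\zeta$ is continuous. Indeed, the zeros of $p$ and of $m-\bar t$ on these arcs are simple, which gives continuity where $\zeta<l'$. Suppose that $E_0^n\to E_0$ and $\zeta(E^n_0)\to x<l'$. The corresponding arcs are uniformly bounded, so they converge in $C^1$ to an arc on $[0,x]$, and $\zeta(E_0)=x$.

If $E_0=\la$, then $E>0$. At a minimum we would have $E=m(G(m)-\la)<0$, so there is none and $\zeta(\la)=l'$. If $E_0=-\la$, then $E\le-\la/2$. This forces $H<\la$ and $m\ge1/2$, so $\zeta(-\la)\le2\int m=o(1)$. Therefore $\zeta-l$ has degree one on $(-\la,\la)$.

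Let $Y_j(r)$ be the set of those $b$ for which $\zeta=l$. It describes the solutions with the prescribed end values and signs and exactly $r$ interior minima. Near $Y_j(r)$, the function $f_j$ has the sign of $\epsilon_+(l-\zeta)$. Hence $Y_j(r)$ is isolated and
\[
\deg(f_j,Y_j(r))=-\epsilon_-\epsilon_+ .
\]

\emph{Step 4: summation.} By Step 3 and Lemma \ref{lem:band}(b), each element of $\prod_jY_j(r_j)$ is an admissible state with $K_i/R\ge3\delta/4$. We compute its count.

Between $v_i$ and the nearest minimum on $e_j$ there is one crossing if $\tau_i=1$. If $\tau_i=-1$, there are two when $j\in S_i$ and none otherwise. We have $m\ge\theta-1$ between $v_i$ and these crossings, so they lie within distance $o(1)$ of $v_i$ and have weight $w_{ij}$. Between consecutive minima there are two crossings. By Lemma \ref{lem:barrier}, on a tilted edge they lie to the left of $x_j$. So the count is
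\begin{equation}\label{Nformula}
\sum_{\tau_i=1}T_i+\sum_{\tau_i=-1}2w_i(S_i)+\sum_j(r_j-1)W_j .
\end{equation}
Conversely, each zero left after Step 2 has an interior minimum on every edge, because $\min_{e_j}m<\theta-1$. Its number of minima is bounded in terms of $N$. These zeros are thus the disjoint union of the finitely many products $\prod_jY_j(r_j)$ for which \eqref{Nformula} equals $N$. Each product contributes $(-1)^{|J|}\prod_i(-\tau_i)(-1)^{|S_i|}$ to the degree. Summing over the labels and the $r_j$ gives $(-1)^{|J|}d_N$.
\end{proof}

\begin{Lemma}\label{lem:alg}
If $d_N=0$ for all large $N$, then $d_N=0$ for all $N>0$, and $\G$ is a cycle with all the weights equal.
\end{Lemma}

\begin{proof}
Let $\bar N\ge0$ be the largest exponent occurring on the right of \eqref{Z}. Multiply by the denominator and compare the largest exponents:
\[
\bar N+\sum_jW_j\le\sum_iT_i=\sum_j\big(w_{j^-j}+w_{j^+j}\big)\le\sum_jW_j .
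\]
So $\bar N=0$, no edge is tilted, and $\prod_iF_i=\prod_j(1-z^{W_j})$.

Let $W=\min_jW_j$, and let $n_i$ be the number of edges at $v_i$ with $W_j=W$. If $T_i\le W$, then $F_i=1-z^{T_i}$. If $T_i>W$, then $F_i=1-n_iz^W+\text{higher powers}$. The product contains no exponent in $(0,W)$, so $T_i\ge W$ for all $i$.

If $T_i=W$, then $n_i\le2$. Hence the coefficient of $z^W$ in each $F_i$ is at most $-n_i/2$. These coefficients add up to $-\#\{j:W_j=W\}=-\sum_in_i/2$, so equality holds for every $i$. Thus a vertex with $n_i>0$ has $T_i=W$ and $n_i=2$. It therefore has exactly two edges, both with $W_j=W$. Connectedness concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{A1}, if \eqref{crit} fails, then one of the following three cases occurs.

\emph{Case 1: $g\ge0$, and $\max_{[0,\bar m]}g=o(\bar m^{\g'})$ along a sequence $\bar m\to\infty$.} This includes all bounded couplings, monotone or not. Let $\la_*=(\bar m/C_1)^{\g'}$. By \eqref{fp}, an equilibrium with $\la=\la_*$ has $m\le\bar m$. For large $\bar m$ this contradicts \eqref{lambda}. So there is no such equilibrium, and Proposition \ref{prop:total} shows that \eqref{MFG} has a solution.

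\emph{Case 2: $V$ is bounded from below.} We may assume $V\ge0$. For large $n$, let $V_n\ge0$ be bounded, of class $C^1$, and equal to $V$ on $[0,n]$. Case 1 gives a solution with coupling $V_n$. Integrating $\nu(mp)'$ over $\G$ and using \eqref{mean}, we get
\[
\int_\G m\,(p\,\pd_pH-H)+\int_\G mV_n(m)=\rho\le\frac1{|\G|}\int_\G V_n(m)\le\int_\G mV_n(m)+\max_{[0,1/|\G|]}V .
\]
By \eqref{A2}, $|\pd_pH|\le p\,\pd_pH-H+C$. The first inequality in \eqref{fp}, which uses only the FP equation, then bounds $m$ independently of $n$. For large $n$ we have a solution of \eqref{MFG}.

\emph{Case 3: \eqref{super} holds.} Take $\la_*\ge\la_0$ with $\la_*>\max H(\cdot,0)+\max_{[0,\theta]}g$, and suppose that no solution of \eqref{MFG} has $\la\ge\la_*$.

Given $0<N\in\Lambda$, choose $\la_1>\la_*$ in $\cG$ for which Proposition \ref{prop:deg} applies. The equilibria with $\la\in[\la_*,\la_1]$ and count $N$ all have $M<1$. By Lemmas \ref{lem:fp} and \ref{lem:count}, they form an isolated set of zeros of the homotopy $\Phi_\la$. So the equilibria with $\la=\la_*$ and count $N$ have degree $(-1)^{|J|}d_N$.

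By \eqref{lambda}, every equilibrium with $\la=\la_*$ has positive count. These equilibria therefore form a compact set, on which the count takes finitely many values. Hence $d_N=0$ for large $N$. By Lemma \ref{lem:alg}, $\G$ is a cycle with equal weights. As $\la_*$ is arbitrarily large, on every other network there are solutions with $\la\to\infty$, and $\max m\to\infty$ by \eqref{lambda}. This proves (ii).

Finally, suppose that \eqref{MFG} has no solution at all. Then the above applies, and Lemma \ref{lem:alg} gives $d_N=0$ for all $N>0$. The equilibria with $\la=\la_*$ thus have total degree zero. This contradicts Proposition \ref{prop:total} and proves (i). \qed

\begin{Remark}\label{rem:ext}
(a) On a tree, \eqref{A3} is not needed. Choose factors $\beta_i>0$ such that $\beta_iw_{ij}$ takes the same value at both ends of each edge, and use these numbers in the count and in \eqref{Z}. The signs of the $\Delta_i(S)$ do not change. Lemma \ref{lem:barrier}, the only place where \eqref{A3} is used, becomes unnecessary.

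(b) The derivative of $V$ was used only to solve \eqref{ode} uniquely in the region $m>0$. So it suffices that $V\in C([0,\infty))\cap C^1((0,\infty))$. This covers $-\kappa m^\alpha$ with $0<\alpha<1$.

(c) On a cycle with equal weights we obtain one solution. We do not prove multiplicity there.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Auxiliary results for Section \ref{sec:peaks}}

We keep the assumptions of Section \ref{sec:peaks} and put $y=a_j(x)^{1/\g}p/R$.

\begin{Lemma}\label{lem:low}
Let $U$ be an interval of an arc on which $m\le\theta$. Then the sets $U^\pm=\{x\in U:|y\mp1|\le1/2\}$ are intervals, possibly empty. We have $\pm\pd_pH\ge ck$ on $U^\pm$, and $|U\setminus(U^+\cup U^-)|\le C/k$.
\end{Lemma}

\begin{proof}
On $U$ we have $\nu y'=k\,a_j^{1/\g}\big(|y|^\g-1+o(1)\big)$ as $\la\to\infty$. So $y'\le-ck$ where $|y|\le1/2$, and $y'\ge ck$ where $|y|\ge3/2$. Each of the levels $\pm1/2$, $\pm3/2$ can therefore be crossed in one direction only. Since $y$ is bounded, the claims follow.
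\end{proof}

\begin{Lemma}\label{lem:flux}
Consider an admissible state with $\la\ge\la_0$, and let $n=1+\sum_j\#\{m_j=\theta\}$. Then
\[
n\le C(1+k/h),\qquad |q|\le Ck\,e^{-ck/n}.
\]
Moreover, each subinterval of length $\ell$ of a tilted edge contains a point where $m\le Ce^{-ck/n}$.
\end{Lemma}

\begin{proof}
Take a component of $\{m_j>\theta\}$ that contains no vertex. By Lemma \ref{lem:band}(a), $m$ exceeds $h$ on it, so it carries mass at least $(h-\theta)/(Ck)$. This bounds $n$.

The other claims are immediate if $k/n$ is bounded, so let $k/n$ be large. There is $\eta>0$, independent of $\theta$, such that $P_j\ge cR$ whenever $y\ge1/2$ outside a subset of $e_j$ of measure $3\eta$. If there are tilted edges we also take $\eta\le\ell/4$. We choose $\theta\ge1/\eta$, so that $|\{m>\theta\}|\le\eta$. The set $\{m_j\le\theta\}$ has at most $n$ components $U$. By Lemma \ref{lem:low}, the intervals $U^\pm$ cover $e_j$ up to measure $2\eta$.

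Let $q_j>0$. If all the $U^-$ have length at most $\eta/n$, then $P_j\ge cR$. Otherwise take a longer one. On it $\nu m'\ge q_j+ckm$. So the function $q_j+ckm$, which lies between $q_j$ and $Ck$, grows at exponential rate at least $ck/\nu$. This gives $q_j\le Cke^{-ck/n}$. The case $q_j<0$ is symmetric. Thus, for each $j$,
\[
q_jP_j\ge cR|q_j|\qquad\text{or}\qquad|q_j|\le Cke^{-ck/n}.
\]
Since $q\cdot P\le0$ and $|P|\le CR$, the bound on $q$ follows.

Finally, an interval of length $\ell$ meets some $U^\pm$ in an interval of length at least $\ell/(4n)$. There $\pm\nu m'\le|q|-ckm$. At one of its ends, therefore, $m\le\theta e^{-ck/n}+C|q|/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Since there is a tilted edge, \eqref{A3} and $2\la/3\le\max_{[0,h]}g$ give $\log\la=o(h)$. By Lemma \ref{lem:flux}, $e^{-ck/n}=o(1/k)$. So $q=o(1)$, and there are points $x'\in[x_j-\ell,x_j]$ and $x''\in[x_j,x_j+\ell]$ where $m=o(1/k)$. At both of them $E=o(R)$.

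On $[x',x'']$ we have $\pd_xH\ge c|p|^\g-C$. If $m_j(x_j)\ge\theta$, then $m$ crosses the band $[\theta/2,\theta]$ within this interval. By Lemma \ref{lem:band}(a), this passage carries mass at least $c/k$ and has $|p|\ge cR$. Hence \eqref{energy} gives $E(x'')-E(x')\ge cR-C$, a contradiction for large $\la$.

For $H^1$ we have $\pd_xH=\tilde a_j'H_*(p)\ge0$ on the whole edge. If $m_j(x)\ge\theta$ with $x>x_j$, the same computation gives $E\ge cR-o(R)>0$ on $[x,l_j]$. But if $q=0$, at a critical point with $m<\theta$ we have $p=0$ and $E=m(G(m)-\la)<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
For large $m$ we have $G(2m)\ge g(m)/2$, so $G(m)/m^{\g'}$ is unbounded on $[1,\infty)$. Choose points $\bar m\to\infty$ at which this ratio attains its maximum over $[1,\bar m]$ and tends to infinity. Then $G<G(\bar m)$ on $[0,\bar m)$ for large $\bar m$, and
\[
g(\bar m)=G(\bar m)+\bar mG'(\bar m)\ge(1+\g')G(\bar m)\ge2G(\bar m).
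\]
Let $\cG$ consist of the numbers $\la=\frac32G(\bar m)$. Then $h=\bar m$ and $(h/k)^{\g'}=h^{\g'}/\la\to0$. By monotonicity, $g\ge4\la/3$ on $[h,\infty)$.

Consider an arc as in the statement. Where $m\ge h$ we have $\nu p'\ge\la/3$. So each component of $\{m\ge h\}$ has length at most $CR/\la=C/k$. It contains a point where $m=h$, hence $m\le Ch$ on it by Lemma \ref{lem:band}(a). By the same lemma, $m$ has no critical value in $[\theta,h]$. A component of $\{m>\theta\}$ thus consists of at most one component of $\{m\ge h\}$ and at most two monotone pieces on which $|m'|\ge ckm$. Its mass is at most $Ch/k$.

For a component $U$ of $\{m\le\theta\}$, Lemma \ref{lem:low} and \eqref{ode} give $ck\int_{U^\pm}m\le|q||U^\pm|+\nu\theta$. The rest of $U$ has mass at most $C/k$. Summing over the components proves the estimate. For admissible states with bounded $n$, Lemma \ref{lem:flux} gives $q\to0$, and so $M\to0$.
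\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}

Here the constants depend only on $\g$. Suppose that there is a solution. As in Lemma \ref{lem:fp}, $m>0$. On the segment, $q\in\cC=\{0\}$. On the consistently oriented cycle with $\g=2$, $q$ is constant and $(me^{2u})'=qe^{2u}/\nu$, so again $q=0$. With $Q=1+\la/L$, we thus have $m'=-mH_*'(p)$ on both edges, and
\[
p'=H_*(p)+g(m)-\la\ \text{ on }e_1,\qquad p'=H_*(p)+g(m)/L-Q\ \text{ on }e_2 .
\]
If $\la<0$, the equation on $e_1$ gives $1\le\int_\R dp/(H_*(p)-\la)$. So $\la\ge-C$. For large $L$ it follows that $Q\ge1/2$ and $1+|\la|\le LQ$.

\emph{The mass on $e_2$.} The blow-up argument of Lemma \ref{lem:hjb} bounds the inward derivatives of $u$ from above, by $C(LQ)^{1/\g}$ on $e_1$ and by $CQ^{1/\g}$ on $e_2$. It also gives $|p|\le C(LQ)^{1/\g}$ on the middle third of $e_1$. By the Kirchhoff conditions, $|p|\le CQ^{1/\g}$ at the ends of $e_2$, and then on all of $e_2$. Hence $|m'|\le CQ^{1/\g'}m$ and $m\le CQ^{1/\g'}$ on $e_2$. So $g(m)\le C\kappa Q$ there, and for large $L$
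\[
p'\le H_*(p)-Q/2\quad\text{on }e_2 .
\]
Critical points of $m$ on $e_2$ are therefore strict minima. We orient $e_2$ so that $\bar m:=\max_{e_2}m=m_2(0)$.

Choose $\eta>0$ such that, for all $Q\ge1/2$, the number $\bar p=\eta Q^{1/\g}$ satisfies $H_*(\bar p)\le Q/4$ and $\bar p<Q/16$. Suppose that $p_2(0)\le\bar p$. Then $p\le\bar p$ on $e_2$, and $p\le-\bar p$ on more than half of it. This gives $\int_{e_2}H_*'(p)<0$, that is $m_2(1)>m_2(0)$, which is false. So $p_2(0)>\bar p$. This endpoint is thus shared with $e_1$, and $|p_1|>L\bar p$ there.

The energy $E$ is constant on $e_1$. Evaluate it at this vertex, and at a point of the middle third where $m\le3$. For large $L$ we get
\[
c\,\bar m\,L^\g Q\le E\le C(1+\kappa)LQ .
\]
Hence $E>0$, and $\int_{e_2}m\le\bar m\le1/2$ if $L\ge L_0(\kappa)$.

\emph{The mass on $e_1$.} Here $H_*(p)=\la+E/m-G(m)$ with $E>0$. At a zero of $p$ we have $\la<G(m)<g(m)$, so $p'>0$. Thus $m$ has at most two intervals of monotonicity. With $\hat m=\max_{e_1}m$, we also have $H_*(p)\ge G(\hat m)-G(m)$.

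Let $\beta=\max(1/2,1/\g')$. Then $1/|H_*'|\le C(H_*^{-1/\g'}+H_*^{-\beta})$. Since $m\,dx=|dm|/|H_*'(p)|$ and $G(m)=\kappa m^{\g'}/(\g'+1)$, we obtain
\[
\int_{e_1}m\le C\big(\kappa^{-1/\g'}+\kappa^{-\beta}\hat m^{1-\beta\g'}\big).
\]
As $\beta\g'\ge1$, this is at most $1/3$ when $\hat m\ge1/3$ and $\kappa\ge\kappa_0$. The same bound on the mass is obvious when $\hat m\le1/3$. So $\int_\G m\le5/6$, a contradiction. \qed

\end{document}
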